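\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{chunk}[thm]{}
\numberwithin{equation}{section}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\fa{\mathfrak a}
\def\cO{\mathcal O}
\def\cG{\mathcal G}
\def\cN{\mathcal N}
\def\cL{\mathcal L}
\def\cEnd{\mathcal{E}nd}
\def\us{\mathcal{US}}
\DeclareMathOperator{\Ul}{Ul}
\DeclareMathOperator{\cm}{CM}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
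\DeclareMathOperator{\Mat}{Mat}

\begin{document}
\title{Ulrich split rings without minimal multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Cohen--Macaulay local rings of minimal multiplicity, Dao, Dey and Dutta proved that the splitting of all short exact sequences of Ulrich modules is equivalent to a condition on syzygies of the residue field, and to the annihilation of $\Ext^1$ by the maximal ideal. We remove the assumption on the multiplicity in several cases, among them normal surface singularities with a non-zero Ulrich module and hypersurfaces of any dimension at least two, in characteristic zero. This extends their classification theorems over $\mathbb C$. We also show that, in general, both equivalences fail in every dimension at least two. In fact, the category of maximal Cohen--Macaulay modules over any reduced complete Cohen--Macaulay local $\mathbb Q$-algebra of dimension at least two is the category of Ulrich modules over a complete intersection.
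\end{abstract}
\maketitle

\section{Introduction}

Let $(R,\m,k)$ be a Cohen--Macaulay local ring of dimension $d$. We write $\cm(R)$ for the category of maximal Cohen--Macaulay (MCM) modules. We write $\Ul(R)$ for the subcategory of Ulrich modules, those whose multiplicity equals their minimal number of generators; the zero module is allowed. Following Dao, Dey and Dutta \cite{DDD}, $R$ is \emph{Ulrich split}, or $\us$, when every short exact sequence with all three terms in $\Ul(R)$ splits. Their main theorem compares the following conditions, in which $\add$ denotes closure under finite direct sums and summands.
\begin{enumerate}[\rm(1)]
\item $\Ul(R)\subseteq\add\{R,\Omega^i_Rk: i\ge0\}$.
\item $\Ul(R)\subseteq\add\{\Omega^i_Rk: i\ge d\}$.
\item $R$ is $\us$.
\item $\m\Ext^1_R(M,N)=0$ for all $M,N\in\Ul(R)$.
\item $\Ul(R)=\add(\Omega^d_Rk)$.
\end{enumerate}
The labels (1)--(5) refer to this list throughout the paper.

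\begin{thm}[{\cite[Theorem 1.1]{DDD}}]\label{ddd}
One always has $(1)\iff(2)\implies(3)\implies(4)$. For rings of minimal multiplicity, all five conditions are equivalent.
\end{thm}

Minimal multiplicity is also assumed in the classifications of $\us$ surface singularities and $\us$ hypersurfaces in \cite[Theorem 1.3, Corollary 4.13]{DDD}. Without it, (3) and (4) are known to agree when $d=1$ \cite[Theorem 1.2]{DDD}; we know of no such result for $d\ge2$. Our first theorem shows that minimal multiplicity is often a consequence of the conditions above. One has to assume $\Ul(R)\ne0$. Indeed, Iyengar, Ma, Walker and Zhuang \cite{IMWZ} found Gorenstein normal surface singularities with $\Ul(R)=0$, and for those (1)--(4) hold vacuously.

\begin{thm}\label{positive}
Assume $d\ge1$ and $\Ul(R)\neq0$. Then $(1)$, $(2)$ and $(5)$ are equivalent, and they imply that $R$ has minimal multiplicity. They are also equivalent to both $(3)$ and $(4)$ in each of the following cases.
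\begin{enumerate}[\rm(a)]
\item $d=2$, $R$ is normal, and either $\operatorname{char}k=0$ or $R$ is Gorenstein.
\item $d=2$, $R$ is complete, $k$ is algebraically closed, and $\Proj\gr_\m R$ is reduced.
\item $d\ge2$ and $R=k[[x_0,\dots,x_d]]/(f)$, with $k$ algebraically closed of characteristic zero.
\end{enumerate}
They are equivalent to $(3)$ in the following case.
\begin{enumerate}[\rm(a)]\setcounter{enumi}{3}
\item $d=3$, $R$ is a complete $k$-algebra, $k$ is algebraically closed, and $\Proj\gr_\m R$ is smooth.
\end{enumerate}
\end{thm}

In cases (b) and (c) the hypothesis $\Ul(R)\ne0$ is automatic. Combining (a) and (c) with \cite[Theorem 1.3, Corollary 4.13, Proposition 4.17]{DDD} gives classifications with no assumption on the multiplicity.

\begin{cor}
Let $R$ be a singular complete Cohen--Macaulay local $\mathbb C$-algebra with residue field $\mathbb C$.
\begin{enumerate}[\rm(i)]
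\item If $R$ is normal of dimension two, then $R$ is $\us$ if and only if either $\Ul(R)=0$ or $R$ is a cyclic quotient singularity $\frac1n(1,a)$ with $a\mid n+1$.
\item If $R$ is a hypersurface of dimension at least two, then $R$ is $\us$ if and only if it is of type $A_1$ or $A_2$.
\end{enumerate}
\end{cor}

One would like the equivalence of (3) and (4), at least, to hold for all Cohen--Macaulay rings. Our second theorem disproves this.

\begin{thm}[Theorem \ref{realize}, Corollary \ref{strict}]\label{negative}
Let $d\ge2$.
\begin{enumerate}[\rm(i)]
\item Let $S$ be a reduced complete Cohen--Macaulay local $\mathbb Q$-algebra of dimension $d$, and let $Q$ be a parameter ideal of $S$. There are a complete intersection $(R,\m)$ of dimension $d$ and a finite map $R\to S$ with $\m S=QS$, such that restriction of scalars is an equivalence $\cm(S)\to\Ul(R)$ that preserves $\Ext^1$.
\item Over every field there is a complete intersection of dimension $d$ satisfying $(4)$ but not $(3)$, and another satisfying $(3)$ but not $(2)$.
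\end{enumerate}
\end{thm}

This settles which implications of Theorem \ref{ddd} can be reversed in a given dimension. The implication $(4)\implies(3)$ holds for all rings of dimension $d$ exactly when $d\le1$. The implication $(3)\implies(2)$ holds for all of them exactly when $d=0$; in dimension one, $k[[t^3,t^4]]$ is $\us$ by \cite[Theorem 1.2]{DDD} and fails (2) by Theorem \ref{positive}. It also follows that normality cannot be dropped in (a), and that hypersurfaces cannot be replaced by complete intersections in (c).

The Ulrich modules in these counterexamples are not faithful. We do not know whether (2), (3) and (4) agree for all normal rings. The cases left open are non-Gorenstein surfaces of positive residue characteristic, and dimension at least three, beyond what (b)--(d) cover.

The paper is arranged as follows. Section 2 fixes conventions. Section 3 treats conditions (1), (2) and (5). Section 4 proves cases (a), (b) and (d) of Theorem \ref{positive}, and Section 5 proves case (c). In each case it suffices, by Theorem \ref{ddd}, to deduce minimal multiplicity. Section 6 contains the construction behind Theorem \ref{negative}.

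\section{Preliminaries}

All modules are finitely generated, and $\ell(-)$ denotes length.

\begin{chunk}\label{reduction}
By a \emph{minimal reduction} we mean a parameter ideal $Q$ that is a reduction of $\m$. Given such a $Q$, an MCM module $M$ is Ulrich if and only if $\m M=QM$. The ring $R$ has minimal multiplicity if and only if $\m^2\subseteq Q$. Moreover $\ell(R/\m Q)=e(R)+d$.

If $k$ is infinite, every reduction of $\m$ contains a minimal reduction. If also $d\ge1$, then $\m$ is the sum of its minimal reductions, since $d$ general elements of $\m$ generate one. The multiplicity, the embedding dimension, the Ulrich property of a given module and the annihilation of a given $\Ext$ module by $\m$ are all unaffected by completion and by the extension $R\to R[X]_{\m[X]}$.
\end{chunk}

\begin{chunk}\label{matrices}
Suppose $R$ is finite over $A=k[[x_1,\dots,x_d]]$, let $\n=(x_1,\dots,x_d)A$, and suppose $\n R$ is a minimal reduction. Then $M$ is Ulrich if and only if it is $A$-free and each $u\in\m$ acts on it by a matrix with entries in $\n$.

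Having chosen a basis of $M$, we write $\ord u$ for the least $\n$-adic order of an entry of this matrix, and $\bar u$ for its linear part. Linear parts of elements of $\m$ commute, and they describe the action of $\gr_\m R$ on the free $k[x_1,\dots,x_d]$-module $\gr_\m M$.
\end{chunk}

\begin{chunk}\label{factor}
An element $u\in R$ kills $\Ext^1_R(M,\Omega_RM)$ if and only if multiplication by $u$ on $M$ factors through a free module. In that case $uM\subseteq\tr(M)M$, where $\tr(M)=\sum_{f\in\Hom_R(M,R)}f(M)$ is the trace ideal.
\end{chunk}

\section{Ulrich summands of syzygies of the residue field}

Celikbas, Celikbas, Herzog and Kumashiro \cite[Proposition 3.9]{CCHK} showed that an Ulrich module with trace ideal $\m$ forces minimal multiplicity. By letting the minimal reduction vary, we obtain the same conclusion up to integral closure.

\begin{prop}\label{trace}
Let $d\ge1$ and let $k$ be infinite. If $\m$ is integral over $\tr(M)$ for some $M\in\Ul(R)$, then $R$ has minimal multiplicity.
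\end{prop}

\begin{proof}
The ideal $\fa=\tr(M)$ is a quotient of a direct sum of copies of $M$, so $\m\fa=Q\fa$ for every minimal reduction $Q$. If $\fa=R$, then $R$ is regular. Otherwise $\fa$ is a reduction of $\m$, and so contains a minimal reduction $Q_0$. For every $Q$ we get $\m Q_0\subseteq\m\fa=Q\fa\subseteq\m Q$. The outer terms have the same colength, so $\m Q=\m Q_0$. Summing over all $Q$ gives $\m^2=\m Q_0$.
\end{proof}

\begin{thm}\label{syzygy}
Let $M\ne0$ be an Ulrich module with $\m\Ext^1_R(M,\Omega_RM)=0$. Assume that $d\ge2$, or that $d=1$ and $M$ is faithful. Then $R$ has minimal multiplicity.
\end{thm}

\begin{proof}
The module $M$ is locally free on the punctured spectrum. When $d\ge2$ the punctured spectrum is connected, because $R$ has depth at least two. So in both cases $M$ has full support. We may assume $k$ is infinite. By \ref{factor} we have $\m M\subseteq\tr(M)M$, and the determinant trick shows that $\m$ is integral over $\tr(M)$. Now apply Proposition \ref{trace}.
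\end{proof}

\begin{cor}\label{one}
If $d\ge1$ and $\Ul(R)\ne0$, then $(1)$, $(2)$ and $(5)$ are equivalent, and they imply that $R$ has minimal multiplicity.
\end{cor}

\begin{proof}
Clearly $(5)\implies(2)\implies(1)$. Under (1), $\m$ kills $\Ext^1_R(M,-)$ for every Ulrich module $M$. When $d=1$, a high power of $\m$ is a faithful Ulrich module \cite[2.1]{BHU}. So Theorem \ref{syzygy} gives minimal multiplicity, and Theorem \ref{ddd} gives (5).
\end{proof}

\section{Rings of dimension two and three}

In dimension two, a single $\Ext$ module is enough.

\begin{lem}\label{end}
Let $d=2$, let $(x,y)$ be a minimal reduction, and let $M$ be an Ulrich module with $\m\Ext^1_R(M,M)=0$. Then $\m^2\cdot\mathrm{id}_M\subseteq(x,y)\End_R(M)$.
\end{lem}

\begin{proof}
Let $u,v\in\m$. Since $uM\subseteq(x,y)M$ and $y$ is regular on $M/xM$, there is a homomorphism $\varphi\colon M\to M/xM$ such that $y\varphi$ is the map induced by $u$. Consider the exact sequence
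\[
\End_R(M)\xrightarrow{\ x\ }\End_R(M)\to\Hom_R(M,M/xM)\to\Ext^1_R(M,M).
\]
As $v$ kills the last term, $v\varphi$ lifts to some $\lambda\in\End_R(M)$. Then $uv\cdot\mathrm{id}_M-y\lambda$ maps to zero in the third term, so it lies in $x\End_R(M)$.
\end{proof}

\begin{thm}\label{two}
Let $d=2$. Let $M$ be an Ulrich module that is locally free of rank $r>0$ on the punctured spectrum, with $\m\Ext^1_R(M,M)=0$. If $r$ is a unit in $R$, or if $R$ is Gorenstein, then $R$ has minimal multiplicity.
\end{thm}

\begin{proof}
We may assume that $R$ is complete and $k$ is infinite. Since $R$ has depth two, taking traces on the punctured spectrum gives an $R$-linear map $\End_R(M)\to R$ that sends $\mathrm{id}_M$ to $r$. Lemma \ref{end} now yields $r\m^2\subseteq(x,y)$, which settles the first case.

If $R$ is Gorenstein of dimension two, the Auslander--Reiten translate of $M$ is $M$. Auslander--Reiten duality \cite[Lemma 3.10]{Yo} therefore identifies $\Ext^1_R(M,M)$ with the Matlis dual of the stable endomorphism ring of $M$. So $\m$ kills that ring. By \ref{factor}, Theorem \ref{syzygy} applies.
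\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}, cases {\rm(a)} and {\rm(b)}]
In case (a), every non-zero MCM module is locally free of constant positive rank on the punctured spectrum. In case (b), Iyengar, Ma and Walker \cite[Theorem 4.3]{IMW} provide an Ulrich module that is locally free of rank one there. In both cases (4) implies minimal multiplicity by Theorem \ref{two}.
\end{proof}

For the rest of this section, $R$ is as in case (d). Let $\pi\colon Y\to\Spec R$ be the blow-up of $\m$, with exceptional divisor $X=\Proj\gr_\m R$ and $\cO_Y(1)=\cO_Y(-X)$. As $X$ is a smooth Cartier divisor containing all closed points of $Y$, the scheme $Y$ is regular. Hence $R$ is an isolated singularity, so it is normal, and $X$ is connected by Zariski's connectedness theorem. Choose $A=k[[x_1,x_2,x_3]]\subseteq R$ as in \ref{matrices}.

\begin{lem}\label{chi}
Let $\cG$ be a vector bundle on $Y$ with $H^1(Y,\cG)=0$, and suppose that some global section of $\cG$ does not vanish identically on $X$. Then $\chi(X,\cG(t)|_X)>0$ for all $t\ge0$.
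\end{lem}

\begin{proof}
Put $F_n=H^0(Y,\cG(n))$, so that $F_{n+1}\subseteq F_n$. Put $h^i_n=\ell(H^i(Y,\cG(n)))$ for $i=1,2$; there is no higher cohomology. The sequence $0\to\cG(t+1)\to\cG(t)\to\cG(t)|_X\to0$ gives
\[
\chi(\cG(t)|_X)=\ell(F_t/F_{t+1})-h^1_t+h^1_{t+1}+h^2_t-h^2_{t+1}.
\]
The section $x_1$ of $\cO_Y(1)$ defines a divisor $Y'$ not containing $X$. Set $\cG'=\cG|_{Y'}$ and $F'_n=H^0(\cG'(n))$. Then $F'_{n+1}\subseteq F'_n$, and $H^2(Y',-)=0$ because $Y'$ has fibres of dimension at most one over $\Spec R$. From $0\to\cG(n-1)\xrightarrow{x_1}\cG(n)\to\cG'(n)\to0$ we see that the image of $F_n$ in $F'_n$ is $E_n\cong F_n/x_1F_{n-1}$. Taking $n=t+1$, we also see that
\[
-h^1_t+h^1_{t+1}+h^2_t-h^2_{t+1}=\ell\big(H^1(\cG'(t+1))\big)-\ell(F'_{t+1}/E_{t+1}).
\]
By the snake lemma, $\ell(F_n/F_{n+1})=\ell(F_{n-1}/F_n)+\ell(E_n/E_{n+1})$. Hence
\[
\ell(F_t/F_{t+1})=\ell(F_0/F_1)+\ell(E_1/E_{t+1}).
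\]
Since $H^1(\cG)=0$, we have $E_1=F'_1\supseteq F'_{t+1}$. The three displayed equalities now give $\chi(\cG(t)|_X)\ge\ell(F_0/F_1)>0$.
\end{proof}

The Riemann--Roch computation below is of the kind used to prove that surfaces are Ulrich wild; see for instance \cite{Ca}. Lemma \ref{chi} lets us use it with no restriction on the canonical class.

\begin{thm}\label{three}
If $R$ is as in case {\rm(d)}, is $\us$, and has a non-zero Ulrich module $M$, then $R$ has minimal multiplicity.
\end{thm}

\begin{proof}
Elements of $\m$ act on $M^\dagger=\Hom_A(M,A)$ by the transposed matrices, so $N=M\oplus M^\dagger$ is Ulrich. Let $\cN$ be the sheaf on $Y$ associated to $\bigoplus_n\m^nN=\bigoplus_n\n^nN$. Let $f\colon Y\to Z$ be the finite map to the blow-up $Z$ of $\n$ in $\Spec A$. Then $f_*\cN$ is free, so $\cN$ is a vector bundle on the regular scheme $Y$. Let $r$ be its rank.

We claim that Lemma \ref{chi} applies to $\cO_Y$ and to $\cEnd\,\cN$. In both cases the identity section does not vanish on $X$. Since $H^0(\cO_X(-n))=0$ for $n>0$, the group $H^1(\cO_Y)$ injects into
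\[
\varinjlim H^1(\cO_Y(-n))=H^1(Y\setminus X,\cO_Y)=H^2_\m(R)=0.
\]
Next, consider an extension $0\to\cN\to\cL\to\cN\to0$ on $Y$. As $H^1(\cO_Z)=0$, the sheaf $f_*\cL$ is free. So $L=H^0(\cL)$ is $A$-free, and $\m L\subseteq H^0(\cL(1))=\n L$. Thus $0\to N\to L\to N\to0$ is an exact sequence of Ulrich modules, and it splits. A section $N\to L$ induces a section $\cN\to\cL$, because $\cN$ is $\pi^*N$ modulo torsion and $\cL$ is torsion-free. Hence $H^1(\cEnd\,\cN)=0$, and the claim holds.

Let $H$ and $K$ be the hyperplane and canonical classes of $X$, and let $F=\cN|_X$. The direct image of $F$ on $\mathbb P^2=\Proj\gr_\n A$ is free, so $\chi(F(-1))=0$. Let $F_M$ be the bundle associated to $\gr_\m M$. By \ref{matrices} and duality for the finite map $X\to\mathbb P^2$, the bundle associated to $\gr_\m M^\dagger$ is $F_M^\vee(K+3H)$. Therefore $c_1(F)=\frac r2(K+3H)$. With $\Delta=2rc_2(F)-(r-1)c_1(F)^2$, Riemann--Roch gives
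\[
0=\frac{\chi(F(-1))}r=\chi(\cO_X)+\frac{H^2-K^2}8-\frac{\Delta}{2r^2}
\]
and $\chi(\cEnd F(t))=r^2\chi(\cO_X(t))-\Delta$. Eliminating $\Delta$ and using Lemma \ref{chi}, we obtain
\[
0<\frac{\chi(\cEnd F(t))}{r^2}+\chi(\cO_X(t))=\frac{(K-2tH)^2-H^2}4\qquad\text{for all }t\ge0.
\]
If $K\cdot H\ge-H^2$, there is an integer $t\ge0$ with $|(K-2tH)\cdot H|\le H^2$. The Hodge index theorem then gives $(K-2tH)^2\le H^2$, a contradiction. So $K\cdot H<-H^2$.

The Hilbert coefficients of $\m$ are $e_0=H^2$ and $e_1=(3H^2+K\cdot H)/2$. Thus $e_1\le e_0-1$. By Northcott \cite{No} one always has $e_1\ge e_0-1$, and by Huneke \cite{Hu} and Ooishi \cite{Oo} equality implies $\m^2=Q\m$ for a minimal reduction $Q$.
\end{proof}

\section{Hypersurfaces}

We use the matrix roots by which Backelin and Herzog \cite{BH} constructed Ulrich modules over hypersurfaces; see also \cite{HUB}. We perturb such a root by a nilpotent pencil of matrices whose coefficients generate a non-nilpotent algebra. Hypersurfaces of multiplicity at most two have minimal multiplicity, so the next theorem proves case (c) of Theorem \ref{positive}.

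\begin{thm}
Let $k$ be algebraically closed of characteristic zero, let $d\ge2$, and let $f\in P=k[[x_1,\dots,x_d,y]]$ have order $e\ge3$. Then $R=P/(f)$ has an Ulrich module $M$ with $\m\Ext^1_R(M,M)\ne0$.
\end{thm}

\begin{proof}
After a linear change of variables, $y^e$ occurs in $f$, so that $(x_1,\dots,x_d)R$ is a minimal reduction. Let $\zeta$ be a primitive $e$-th root of unity. Choose $e\times e$ matrices $U,V$ over $k$ with $U^e=V^e=I$ and $UV=\zeta VU$. For square matrices $\alpha,\beta$ over a commutative $k$-algebra, put
\[
\alpha*\beta=\alpha\otimes I\otimes U+I\otimes\beta\otimes V.
\]
By the $\zeta$-binomial formula, $\alpha^e=aI$ and $\beta^e=bI$ imply $(\alpha*\beta)^e=(a+b)I$. Now $f$ is a sum of products of $e$ non-units, and each product is the $e$-th power of a weighted cyclic permutation matrix. So there is a matrix $\phi$ over $P$, with no constant terms, such that $\phi^e=fI$. Let $\phi_i$ and $\phi_y$ be the coefficients of $x_i$ and $y$ in $\phi$. Then $\phi_y^e$ is a non-zero scalar. Put
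\[
\psi_1=\begin{pmatrix}0&1&0\\0&0&1\\0&0&0\end{pmatrix},\qquad
\psi_2=\begin{pmatrix}0&0&0\\1&0&0\\0&-1&0\end{pmatrix}.
\]
Then $(a\psi_1+b\psi_2)^3=0$ identically in $a,b$, whereas $\psi_1\psi_2=\operatorname{diag}(1,-1,0)$. For $t\in k$ set
\[
\Phi_t=\phi*(tx_1\psi_1+tx_2\psi_2),\qquad M_t=\coker\Phi_t,\qquad\theta_i=I\otimes\psi_i\otimes V.
\]
As $e\ge3$, we have $\Phi_t^e=fI$, so $M_t$ is an MCM $R$-module. The coefficient of $y$ in $\Phi_t$ is the invertible matrix $D=\phi_y\otimes I\otimes U$. Hence $M_t/(x_1,\dots,x_d)M_t$ is a $k$-vector space, and $M_t$ is Ulrich.

For the same reason, $(\Phi_t+\varepsilon\theta_i)^e=fI$ for an indeterminate $\varepsilon$. So the $e$-th power of $\left(\begin{smallmatrix}\Phi_t&\theta_i\\0&\Phi_t\end{smallmatrix}\right)$ is $fI$, and its cokernel is a self-extension of $M_t$ over $R$. The image of this extension in
\[
\Ext^1_P(M_t,M_t)=\Mat(P)/\big(\Phi_t\Mat(P)+\Mat(P)\Phi_t\big)
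\]
is the class of $\theta_i$, up to a sign convention.

Suppose that $\m\Ext^1_R(M_t,M_t)=0$ for all $t$. Then for each $t$ we can write $x_1\theta_1+x_2\theta_2=\Phi_t\mu-\lambda\Phi_t$. Let $\lambda_0,\mu_0$ be the constant terms of $\lambda,\mu$, and let $B_i(t)=\phi_i\otimes I\otimes U+t\theta_i$. Comparing the coefficients of $y$, $x_1$ and $x_2$ gives
\[
D\mu_0=\lambda_0D,\qquad\theta_i=B_i(t)\mu_0-\lambda_0B_i(t)\quad(i=1,2).
\]
So $C_i(t)=D^{-1}B_i(t)$ satisfies $C_i'(t)=[C_i(t),\mu_0]$. It follows that the derivative of the polynomial $p(t)=\Tr\big((C_1(t)C_2(t))^{2e}\big)$ vanishes at every $t\in k$, and thus $p$ is constant. But the coefficient of $t^{4e}$ in $p$ is
\[
\Tr(\phi_y^{-4e})\cdot\Tr\big((\psi_1\psi_2)^{2e}\big)\cdot\Tr\big((U^{-1}V)^{4e}\big).
\]
The outer factors are traces of non-zero scalar matrices, and the middle one is $2$. This is a contradiction.
\end{proof}

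\section{Complete intersections with prescribed Ulrich modules}

In this section $k$ is any field, $d\ge2$, and $A=k[[x_1,\dots,x_d]]$ has maximal ideal $\n$ and fraction field $K$.

\begin{thm}\label{realize}
Let $S$ be a local $A$-algebra that is finite and free over $A$, with $S\otimes_AK$ \'etale over $K$. There are a complete intersection $(R,\m,k)$, finite and free over $A$ and not of minimal multiplicity, and an $A$-algebra map $R\to S$ with image $A+\n S$, such that:
\begin{enumerate}[\rm(i)]
\item restriction of scalars is an equivalence $\cm(S)\to\Ul(R)$;
\item $\Ext^1_S(M,N)\to\Ext^1_R(M,N)$ is bijective for all $M,N\in\cm(S)$.
\end{enumerate}
\end{thm}

Theorem \ref{negative}(i) follows by taking for $k$ a coefficient field of $S$, and for the $x_i$ generators of $Q$.

Two ingredients of the proof come from work on the non-existence of Ulrich modules. The first is the passage to a subring of finite colength, as in Yhee's examples \cite{Yh}. The second is the complete intersection $s_1^2=u_1^3$, $s_2^2=u_2^3$, $s_1s_2=z^3$ of \cite[Section 4]{IMWZ}, which has no non-zero Ulrich modules. We perturb these equations and couple them to $S$, so that every component but one is obstructed.

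\begin{chunk}[Construction]
Let $y_1,\dots,y_c$ generate $\n S$ as an $A$-module, and let $g_i$ be the minimal polynomial of $y_i$ over $K$. It is separable, and it is a monic factor of the characteristic polynomial of a matrix with entries in $\n$. Hence $g_i\in A[Y]$, and its order in $A[[Y]]$ equals its degree. Let
\[
B=\frac{A[Y_1,\dots,Y_c,s_1,s_2,z]}{\big(g_1(Y_1),\dots,g_c(Y_c),\ s_1^2+x_1^3s_1,\ s_2^2+x_1^3s_2,\ z^3+x_1^3z-s_1s_2\big)}.
\]
This is a local ring, finite and free over $A$. Map $B$ to $S$ by $Y_i\mapsto y_i$ and $s_1,s_2,z\mapsto0$; the image is $A+\n S$.

By the Jacobian criterion, $B\otimes_AK$ is \'etale at the points where $s_1=s_2=z=0$. So the kernel of the surjection $B\otimes_AK\to S\otimes_AK$ is generated by an idempotent $\epsilon$. Choose $0\ne\delta\in A$ with $\delta\epsilon\in B$, and a polynomial $w$ representing $\delta\epsilon$. Then $w$ maps to zero in $S$, and $w^2=\delta w$ in $B$. Fix an integer
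\[
n\ge\max\{10,\ \ord\delta+2\}.
\]
Let $R$ be the quotient of $A[[Y_1,\dots,Y_c,s_1,s_2,z,u_1,u_2]]$ by the relations $g_i(Y_i)=0$ and
\begin{gather}
s_1^2+x_1^3s_1=u_1^3,\qquad s_2^2+x_1^3s_2=u_2^3,\qquad z^3+x_1^3z=s_1s_2,\label{eqs}\\
u_1^n=x_1^{n-1}u_2+x_2^nw,\qquad u_2^n=x_2^{n-1}u_1.\label{equ}
\end{gather}
We have $R/(u_1,u_2,w)=B/(w)$, which gives the map $R\to S$. Note that $w\in\m$ and that
\begin{equation}\label{delta}
\delta w\in(w^2,u_1^3,u_2^3)R.
\end{equation}

The ring $R/\n R$ is finite and free over $k[u_1,u_2]/(u_1^n,u_2^n)$. Counting equations, we see that $R$ is a complete intersection of dimension $d$, finite and free over $A$. We also see that $\m^2\not\subseteq\n R$.

Finally, $\n R$ is a minimal reduction, so $R$ does not have minimal multiplicity. To see this, let $v$ be a rank one valuation centred at $\m$ on the quotient of $R$ by a minimal prime, normalized by $\min v(x_i)=1$. The equations $g_i$ give $v(Y_i)\ge1$. If $\nu=\min v(u_i)<1$, then \eqref{equ} gives $n\nu\ge n-1+\nu$, which is absurd. So $v(u_i)\ge1$. Then \eqref{eqs} gives $v(s_i)\ge3/2$ and $v(z)\ge1$. Thus $\m$ is integral over $\n R$.
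\end{chunk}

In the next two lemmas, $M$ is a non-zero Ulrich $R$-module with a fixed $A$-basis, and we use the notation of \ref{matrices}.

\begin{lem}\label{linear}
The linear parts $\bar u_1$ and $\bar u_2$ are zero.
\end{lem}

\begin{proof}
From \eqref{eqs} we get $z^3s_1-u_1^3s_2\in\m^5$ and $z^6-u_1^3u_2^3\in\m^7$. Together with \eqref{equ}, this yields
\begin{equation}\label{bars}
\bar u_1^n=x_1^{n-1}\bar u_2,\quad\bar u_2^n=x_2^{n-1}\bar u_1,\quad\bar z^3\bar s_1=\bar u_1^3\bar s_2,\quad\bar z^6=\bar u_1^3\bar u_2^3.
\end{equation}
If $\sigma$ is the quadratic part of the matrix of $s_1$, then the cubic part of the first equation in \eqref{eqs} reads
\begin{equation}\label{cubic}
\bar s_1\sigma+\sigma\bar s_1=\bar u_1^3.
\end{equation}

Regard these matrices as operators on a vector space $V$ over $k(x_1,\dots,x_d)$. By \eqref{bars} we have $\bar u_1^{n^2}=x_1^{n(n-1)}x_2^{n-1}\bar u_1$. So $V=V_0\oplus V_1$, where $V_0=\ker\bar u_1$ and $V_1=\im\bar u_1$. Both summands are stable under all linear parts. The operators $\bar u_1$ and $\bar u_2$ vanish on $V_0$ and are invertible on $V_1$.

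On $V_1$ define $\tau=\bar z^3\bar u_2\bar u_1^{-4}$. By \eqref{bars}, on $V_1$ we have
\[
\tau^2=(\bar u_2\bar u_1^{-1})^5,\qquad(\bar u_2\bar u_1^{-1})^{n+1}=(x_2/x_1)^{n-1},
\]
and $\bar u_2\bar s_2=\tau\circ\bar u_1\bar s_1$ as maps $V\to V_1$. The subspace $W=\im(\bar u_1\bar s_1)$ of $V_1$ is stable under $\tau$.

Suppose that $\rho=\dim W>0$. Let $\Delta_1$ be a non-zero $\rho\times\rho$ minor of $\bar u_1\bar s_1$; it is a form of degree $2\rho$. Let $\Delta_2$ be the corresponding minor of $\bar u_2\bar s_2$. Taking $\rho$-th exterior powers gives $\Delta_2=\det(\tau|_W)\Delta_1$. Therefore
\[
x_1^{5(n-1)\rho}\,\Delta_2^{2(n+1)}=x_2^{5(n-1)\rho}\,\Delta_1^{2(n+1)}.
\]
So $x_1^{5(n-1)\rho}$ divides a non-zero form of degree $4(n+1)\rho$. This is impossible for $n\ge10$.

Thus $W=0$, that is, $\bar s_1$ vanishes on $V_1$. If $p$ is the projection onto $V_1$ along $V_0$, then $p\bar s_1=\bar s_1p=0$. Now \eqref{cubic} gives $p\bar u_1^3p=0$, so $V_1=0$.
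\end{proof}

\begin{lem}\label{kill}
The elements $u_1$, $u_2$ and $w$ annihilate $M$.
\end{lem}

\begin{proof}
By \eqref{equ} it suffices to treat $u_2$. Suppose $j=\ord u_2$ is finite. Lemma \ref{linear} gives $j\ge2$. The second equation of \eqref{equ} gives $\ord u_1\ge nj-(n-1)\ge j$, whence $\ord(u_1^n)\ge nj>n-1+j$.

By the first equation, the matrices $x_2^nw$ and $-x_1^{n-1}u_2$ have the same initial form. So $\ord w=j-1$, and the initial form of $w$ is divisible by $x_1^{n-1}$. In particular $j\ge n$. Now \eqref{delta} gives
\[
\ord\delta+j-1\ge\min\{2j-2,\,3j\}=2j-2.
\]
Hence $\ord\delta\ge n-1$, contrary to the choice of $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{realize}]
Let $L$ be an $R$-module that is $A$-free and killed by $J=(u_1,u_2,w)$. The kernel of $R/J=B/(w)\to S$ is $A$-torsion, by the choice of $w$. So $L$ is a module over $A+\n S$. This ring agrees with $S$ after inverting $x_1$ or $x_2$, and $L=L_{x_1}\cap L_{x_2}$. Hence the action extends to $S$, and $L\in\cm(S)$. Any $R$-linear map between MCM $S$-modules is $S$-linear, because $x_1S\subseteq A+\n S$ and $x_1$ is regular on them.

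By Lemma \ref{kill}, every Ulrich $R$-module therefore comes from $\cm(S)$. Conversely, any $M\in\cm(S)$ is $A$-free and satisfies $\m M=\n M$, so it is Ulrich over $R$. This proves (i).

For (ii), let $0\to N\to L\to M\to0$ be an exact sequence of $R$-modules with $M,N\in\cm(S)$. Then $L$ is $A$-free and $J^2L=0$. By \eqref{delta} we get $\delta wL=0$, so $wL=0$. Then \eqref{equ} shows that $u_1$ and $u_2$ kill $L$. By the first paragraph, this is a sequence of $S$-modules, and any $R$-linear splitting of it is $S$-linear.
\end{proof}

\begin{cor}\label{strict}
For every field $k$ and every $d\ge2$, there are complete intersections $R_1$ and $R_2$ of dimension $d$ with residue field $k$, such that $R_1$ satisfies $(3)$ but not $(2)$, and $R_2$ satisfies $(4)$ but not $(3)$.
\end{cor}

\begin{proof}
Take $S=A$ in Theorem \ref{realize}. The resulting ring $R_1$ has $\Ul(R_1)=\add(A)$ and $\Ext^1_{R_1}(A,A)=0$, so it is $\us$. It does not have minimal multiplicity, so it fails (2) by Corollary \ref{one}.

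Next choose $m\ge2$ invertible in $k$. Let $S=k[[t_0,\dots,t_d]]/(h)$ with $h=t_0^m+\dots+t_d^m$, and make $S$ an $A$-algebra by $x_i\mapsto t_i^m$ for $1\le i\le d$. Theorem \ref{realize} applies and produces a ring $R_2$.

Differentiating a matrix factorization of $h$ shows that multiplication by $\partial h/\partial t_i=mt_i^{m-1}$ on any MCM $S$-module factors through a free module. So $\n S$ kills $\Ext^1_S(M,N)$ for all $M,N\in\cm(S)$. The maximal ideal of $R_2$ maps into $\n S$, and thus $R_2$ satisfies (4).

Since $S$ is singular, it has a non-free MCM module $M$. A sequence $0\to\Omega_SM\to S^{a}\to M\to0$ is then a non-split exact sequence of Ulrich $R_2$-modules.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BH} J. Backelin and J. Herzog, \emph{On Ulrich-modules over hypersurface rings}, in: Commutative algebra (Berkeley, 1987), MSRI Publ. 15, Springer, 1989, 63--68.
\bibitem{BHU} J. Brennan, J. Herzog and B. Ulrich, \emph{Maximally generated Cohen--Macaulay modules}, Math. Scand. 61 (1987), 181--203.
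\bibitem{Ca} G. Casnati, \emph{Examples of surfaces which are Ulrich-wild}, arXiv:1810.00755.
\bibitem{CCHK} E. Celikbas, O. Celikbas, J. Herzog and S. Kumashiro, \emph{Full-trace modules}, arXiv:2505.14961.
\bibitem{DDD} H. Dao, S. Dey and M. Dutta, \emph{Ulrich split rings}, arXiv:2210.03872.
\bibitem{HUB} J. Herzog, B. Ulrich and J. Backelin, \emph{Linear maximal Cohen--Macaulay modules over strict complete intersections}, J. Pure Appl. Algebra 71 (1991), 187--202.
\bibitem{Hu} C. Huneke, \emph{Hilbert functions and symbolic powers}, Michigan Math. J. 34 (1987), 293--318.
\bibitem{IMW} S. B. Iyengar, L. Ma and M. E. Walker, \emph{Ulrich modules over local rings of dimension two}, arXiv:2510.02698.
\bibitem{IMWZ} S. B. Iyengar, L. Ma, M. E. Walker and Z. Zhuang, \emph{Non-existence of Ulrich modules over Cohen--Macaulay local rings}, arXiv:2403.15566.
\bibitem{No} D. G. Northcott, \emph{A note on the coefficients of the abstract Hilbert function}, J. London Math. Soc. 35 (1960), 209--214.
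\bibitem{Oo} A. Ooishi, \emph{$\Delta$-genera and sectional genera of commutative rings}, Hiroshima Math. J. 17 (1987), 361--372.
\bibitem{Yh} F. C. Yhee, \emph{Ulrich modules and weakly lim Ulrich sequences do not always exist}, Forum Math. Sigma 11 (2023).
\bibitem{Yo} Y. Yoshino, \emph{Cohen--Macaulay modules over Cohen--Macaulay rings}, London Math. Soc. Lecture Note Ser. 146, Cambridge University Press, 1990.
\end{thebibliography}
\end{document}
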